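# Finite support by renaming atoms: a short proof of Gabbay's transfer theorems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gabbay's transfer theorems compare validity in permissive-nominal models with validity in finitely supported models. We give one short proof that covers both equational and first-order theories. It keeps the elements of a model and changes only the way permutations act on them. The first-order theorem follows in a stronger form. The equational theorem, as printed, is false for some infinite theories with infinitely supported constants. We give a counterexample, prove the theorem under a sharp finiteness condition, and prove a corrected version for all theories.

## 1. Previous results and what is new

Nominal sets [GP] have finitely supported elements, and nominal algebra is complete for them [GM]. Pitts's nominal logic [P1] is not, but becomes complete when suitable infinite supports are allowed [C]. Permissive-nominal terms and logic [DGM, DG] are designed for infinite supports.

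The two main theorems of Gabbay [G] pass from permissive-nominal models back to finitely supported ones. All references to [G] are to its arXiv version.

- **Theorem 6.8 of [G].** For an equational theory $T$, we have $T\models r=s$ if and only if $T\models_{\rm fin} r=s$.
- **Theorem 7.15 of [G].** A formula of permissive-nominal logic is valid in all finitely supported interpretations if and only if it is valid in all interpretations of medium support.

The proof in [G] is the only one I know of. It develops abstraction by infinite lists of atoms and a restriction operation on permutations defined by rewriting cycles. It then proves three commutation results and treats equations and quantified formulas separately.

The proof in Section 3 needs none of this machinery and assumes no result of [G]. It uses two short lemmas and one idea: every support is finite on the "upper half" of the atoms, so we rename all atoms into that half.

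We prove the following statements. Notation is recalled in Section 2. In particular, $\operatorname{at}(\varphi)$ is the set of atoms written in $\varphi$, and formulas may contain both equality and quantifiers.

**Theorem 1.** Let $H$ be an interpretation. Let $M$ be a set of atoms such that $M\cap\operatorname{supp}(C^H)$ is finite for each constant $C$. Then there is a finitely supported interpretation $F$, with the same underlying sets as $H$, such that
$$H\models\varphi\iff F\models\varphi\qquad\text{whenever }\operatorname{at}(\varphi)\subseteq M.$$

**Corollary 2.** Let $T$ be a set of formulas and $\varphi$ a formula.

(a) We have $T\models\varphi$ if and only if $T\models_{\rm fin}\varphi$, provided that
$$\operatorname{pmss}(C)\cap\operatorname{at}(T)\text{ is finite for each constant }C.\tag{$\dagger$}$$

(b) Validity in all interpretations, in those of medium support, and in those of finite support coincide.

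(c) For arbitrary $T$, we have $T\models_{\rm fin}\varphi$ if and only if $\varphi$ holds in every model of $T$ whose constants have finite support.

Part (b) contains Theorem 7.15 of [G] in full.

Part (a) is Theorem 6.8, extended to first-order theories, with the added hypothesis $(\dagger)$. This hypothesis holds for every finite theory. It also holds for every theory over a signature in which each $\operatorname{pmss}(C)$ is finite.

**Without $(\dagger)$, Theorem 6.8 is false.** Proposition 5 shows that every infinite value of $\operatorname{pmss}(C)\cap\operatorname{at}(T)$ occurs in an equational counterexample. Part (c) is a corrected statement that needs no hypothesis on $T$.

## 2. Definitions

We use the setting of [G].

**Atoms.** For each $i\in\mathbb N$, the set $\mathbb A_i$ of atoms of sort $i$ is the disjoint union of two countably infinite sets $\mathbb A_i^<$ and $\mathbb A_i^>$. The unions over all $i$ are $\mathbb A$, $\mathbb A^<$ and $\mathbb A^>$. A *permutation* is a sort-preserving bijection of $\mathbb A$ that moves finitely many atoms. We write $(a\ b)$ for a swap, with $(a\ a)$ the identity.

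A *permission set* is a set $\pi(\mathbb A^<)$, where $\pi$ is a permutation. Call a subset of a permission set *small*. We use three immediate facts.

- A small set contains only finitely many atoms of $\mathbb A^>$.
- No small set contains $\mathbb A_i^<\cup\{b\}$ with $b\in\mathbb A_i^>$. Indeed, a permutation moves as many atoms into $\mathbb A_i^<$ as out of it.
- If $S\cap\mathbb A^>$ is finite and every $\mathbb A_i^<\setminus S$ is infinite, then $S$ is small: swap the atoms of $S\cap\mathbb A^>$ into $\mathbb A^<\setminus S$. In particular, finite sets are small.

**Support.** Suppose the permutations act on a set. A set $S$ of atoms *supports* an element $x$ if every permutation fixing $S$ pointwise fixes $x$. The set is *permissive-nominal* if every element $x$ has a least small support, written $\operatorname{supp}(x)$. It follows directly that permutations agreeing on $\operatorname{supp}(x)$ act alike on $x$, and that $\operatorname{supp}(\pi\cdot x)=\pi(\operatorname{supp}(x))$.

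**Syntax.** Sorts are built from name sorts $\nu\in\mathbb N$ and base sorts $\tau$ by forming tuple sorts $(\alpha_1,\dots,\alpha_n)$ and abstraction sorts $[\nu]\alpha$. A signature has sorted unknowns $X$, constants $C$, term-formers $f$ and predicates $P$. Each constant comes with a set $\operatorname{pmss}(C)\subseteq\mathbb A^<$. Terms and formulas are the well-sorted expressions
$$r::=a\mid\pi\cdot X\mid\pi\cdot C\mid f(r)\mid(r_1,\dots,r_n)\mid[a]r,$$
$$\varphi::=r=s\mid P(r)\mid\bot\mid\varphi\Rightarrow\psi\mid\forall X.\varphi.$$
The finite set $\operatorname{at}(\varphi)$ consists of the atoms that occur in $\varphi$ as terms or binders, or are moved by a permutation occurring in $\varphi$. Put $\operatorname{at}(T)=\bigcup_{\varphi\in T}\operatorname{at}(\varphi)$.

**Interpretations** ([G, Definitions 3.10, 3.11 and 7.3]). An interpretation $H$ assigns a permissive-nominal set $H_\alpha$ to every sort $\alpha$. It also gives the following data, where *equivariant* means commuting with all permutations:

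- equivariant functions $f^H$ and permutation-invariant subsets $P^H$;
- elements $C^H$ with $\operatorname{supp}(C^H)\subseteq\operatorname{pmss}(C)$;
- equivariant injections $a\mapsto a^H$ from $\mathbb A_\nu$ to $H_\nu$;
- equivariant injective tupling maps $H_{\alpha_1}\times\dots\times H_{\alpha_n}\to H_{(\alpha_1,\dots,\alpha_n)}$;
- equivariant maps $(a,x)\mapsto[a]^Hx$ from $\mathbb A_\nu\times H_\alpha$ to $H_{[\nu]\alpha}$, such that
$$[a]^Hx=[b]^Hy\iff y=(a\ b)\cdot x\ \text{ and }\ \big(b=a\text{ or }b\notin\operatorname{supp}(x)\big).\tag{1}$$

The right side of (1) is the usual $\alpha$-equivalence of pairs [GP], whose classes form the abstraction set $[\mathbb A_\nu]H_\alpha$. So the last item just specifies an equivariant injection on that set, which is how [G] phrases it.

We call $H$ *finitely supported* if all its elements have finite support. For *medium support*, fix $\mathbb A^{\ll}\subseteq\mathbb A^<$ that is infinite and co-infinite in each $\mathbb A_i^<$, and require every support to lie in some $\pi(\mathbb A^{\ll})$. Finite support implies medium support.

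**Truth.** A *valuation* $v$ assigns to each unknown an element of its sort with support in $\mathbb A^<$. We also write $v(C)=C^H$. Terms and connectives are evaluated as usual. The quantifier $\forall X$ ranges over the elements of the sort of $X$ with support in $\mathbb A^<$.

Write $H\models\varphi$ if $H,v\models\varphi$ for every valuation $v$. Write $T\models\varphi$ if every model of $T$ satisfies $\varphi$, and $T\models_{\rm fin}\varphi$ if every finitely supported model of $T$ does.

## 3. The proof

### 3.1 There are always spare atoms

**Lemma 3.** The supports of finitely many elements of an interpretation together omit infinitely many atoms of each $\mathbb A_i^<$.

*Proof.* Tupling is injective and equivariant, so the support of a tuple supports each component. Hence the union of the supports of any finitely many elements is small.

Suppose such a union omits only finitely many atoms of $\mathbb A_i^<$. Then one of the elements, say $x$, has an atom $a$ of sort $i$ in its support. Add the elements $(a\ c)\cdot x$ for each omitted $c\in\mathbb A_i^<$ and for one $c\in\mathbb A_i^>$. We still have finitely many elements. Their supports now cover $\mathbb A_i^<$ and an atom of $\mathbb A_i^>$, which contradicts smallness. ∎

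### 3.2 A formula sees only finitely many atoms

Let $K$ be a finite set of atoms. Let $H|K$ be the ordinary many-sorted first-order structure on the sets $H_\alpha$ with:

- the functions $f^H$, the tupling maps and the predicates $P^H$;
- the elements $a^H$ and the functions $x\mapsto[a]^Hx$, for $a\in K$ of a name sort;
- the functions $x\mapsto\pi\cdot x$, for $\pi$ moving only atoms of $K$;
- on each sort, the predicate $U=\{x:\operatorname{supp}(x)\cap K\subseteq\mathbb A^<\}$.

A permutation fixing $K$ pointwise acts as an automorphism of $H|K$. This follows from equivariance and the fact that disjoint permutations commute.

If $\operatorname{at}(\varphi)\subseteq K$, we can read $\varphi$ as an ordinary formula about $H|K$, treating the constants $C$ as free variables. Let $\varphi^U$ be this formula with its quantifiers restricted to $U$.

**Lemma 4.** If $\operatorname{at}(\varphi)\subseteq K$ and $v$ is a valuation, then $H,v\models\varphi$ if and only if $\varphi^U$ holds at $v$ in $H|K$.

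*Proof.* Use induction on $\varphi$. Only the case $\forall X.\psi$ needs an argument. Every element supported in $\mathbb A^<$ lies in $U$, which gives the "if" direction.

For the converse, suppose that $\psi^U$ fails at $v[X:=x]$ for some $x\in U$. The set $B=\operatorname{supp}(x)\cap\mathbb A^>$ is finite and disjoint from $K$. Let $Z$ range over the finitely many unknowns and constants in $\psi$. By Lemma 3, there is a permutation $\rho$ that just swaps the atoms of $B$ with distinct atoms of
$$\mathbb A^<\setminus\Big(K\cup\operatorname{supp}(x)\cup\bigcup_Z\operatorname{supp}(v(Z))\Big).$$

This $\rho$ fixes $K$ pointwise, so it is an automorphism of $H|K$. It also fixes every $v(Z)$, whose support lies in $\mathbb A^<$ and avoids the chosen atoms. Thus $\psi^U$ fails at $v[X:=\rho\cdot x]$. Since $\operatorname{supp}(\rho\cdot x)\subseteq\mathbb A^<$, the induction hypothesis gives $H,v\not\models\forall X.\psi$. ∎

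### 3.3 Proof of Theorem 1

Fix a sort-preserving bijection $a\mapsto\bar a$ from $\mathbb A$ onto $\mathbb A^>$. For a permutation $\pi$, let $\bar\pi$ send each $\bar a$ to $\overline{\pi(a)}$ and fix $\mathbb A^<$ pointwise. The map $\pi\mapsto\bar\pi$ is a homomorphism.

**The sets.** Let $F_\alpha$ be the set $H_\alpha$ with the new action
$$\pi*x=\bar\pi\cdot x.$$
We keep $\operatorname{supp}$ for the old action. For the new action, the least small support is
$$\operatorname{supp}_*(x)=\{a:\bar a\in\operatorname{supp}(x)\}.\tag{2}$$

To see this, call the right side $E$. It is finite because $\operatorname{supp}(x)\cap\mathbb A^>$ is finite. If $\pi$ fixes $E$ pointwise, then $\bar\pi$ fixes $\operatorname{supp}(x)$ pointwise. So $E$ supports $x$ under $*$.

Now suppose a small $*$-support $S$ of $x$ omits some $a\in E$. Choose $b\notin S\cup E$ of the same sort as $a$. Then $(\bar a\ \bar b)\cdot x=(a\ b)*x=x$. This is impossible, since $\operatorname{supp}(x)$ contains $\bar a$ but not $\bar b$. Thus (2) holds, and all new supports are finite.

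**The operations.** Keep the term-formers, tupling maps and predicates of $H$, and put
$$a^F=\bar a^{\,H},\qquad[a]^Fx=[\bar a]^Hx.$$
All these data are equivariant for $*$, because the old data are equivariant and $\bar\pi(\bar a)=\overline{\pi(a)}$. The atom and tupling maps are injective. By (2), condition (1) for $F$ at $a,b$ is exactly condition (1) for $H$ at $\bar a,\bar b$.

**The constants.** For each finite set $K$ of atoms, extend the map $a\mapsto\bar a$ on $K$ to a sort-preserving bijection of the finite set $K\cup\bar K$. Extend it by the identity elsewhere. The resulting permutation $\sigma_K$ satisfies
$$\sigma_K(a)=\bar a\quad(a\in K),\qquad\sigma_K(a)=a\quad(a\in\mathbb A^<\setminus K).\tag{3}$$
The set $K_C=M\cap\operatorname{supp}(C^H)$ is finite by hypothesis. Put $C^F=\sigma_{K_C}\cdot C^H$. By (2) and (3), $\operatorname{supp}_*(C^F)=K_C\subseteq\operatorname{pmss}(C)$. So $F$ is a finitely supported interpretation.

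**The same formulas hold.** Every element can be permuted to have support in $\mathbb A^<$. Hence $H$ and $F$ both have valuations, unless some unknown has an empty sort, in which case both satisfy every formula. So assume that valuations exist.

Let $\operatorname{at}(\varphi)\subseteq M$. By taking its universal closure, we may assume that $\varphi$ has no free unknowns. Put
$$K=\operatorname{at}(\varphi)\cup\bigcup_{C\text{ in }\varphi}K_C\subseteq M,\qquad\sigma=\sigma_K.$$

The bijection $x\mapsto\sigma\cdot x$ is an isomorphism from $H|K$ to $F|K$. It respects term-formers, tupling and the predicates $P$ by equivariance. For $a\in K$, and $\pi$ moving only atoms of $K$, we have $\sigma(a)=\bar a$ and $\sigma\pi\sigma^{-1}=\bar\pi$. Therefore
$$\sigma\cdot a^H=a^F,\qquad\sigma\cdot[a]^Hx=[a]^F(\sigma\cdot x),\qquad\sigma\cdot(\pi\cdot x)=\pi*(\sigma\cdot x).$$
It respects $U$ because, for $a\in K$,
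$$a\in\operatorname{supp}(x)\iff\bar a\in\operatorname{supp}(\sigma\cdot x)\iff a\in\operatorname{supp}_*(\sigma\cdot x).$$

For each constant $C$ in $\varphi$ we have $K\cap\operatorname{supp}(C^H)=K_C$. By (3), $\sigma$ and $\sigma_{K_C}$ agree on $\operatorname{supp}(C^H)$, so the isomorphism sends $C^H$ to $C^F$.

Thus $\varphi^U$ has the same truth value on both sides. Lemma 4, applied to $H$ and to $F$, gives $H\models\varphi\iff F\models\varphi$. ∎

### 3.4 Proof of Corollary 2

Suppose $H\models T$ and $H\not\models\varphi$, and put $M=\operatorname{at}(T)\cup\operatorname{at}(\varphi)$. If $(\dagger)$ holds, or if the constants of $H$ have finite support, Theorem 1 applies. It gives a finitely supported model of $T$ in which $\varphi$ fails. This proves the nontrivial directions of (a) and (c).

For (b), take $T=\varnothing$ in (a). The class of medium-support interpretations lies between the other two classes. ∎

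## 4. Sharpness

Nothing in this section is needed for the proof above.

**Proposition 5.** Let $N\subseteq Q\subseteq\mathbb A^<$ with $N$ infinite. There is an equational theory $T$, with a constant $C$ satisfying $\operatorname{pmss}(C)=Q$ and $Q\cap\operatorname{at}(T)=N$, such that
$$T\models_{\rm fin}0=1\qquad\text{but}\qquad T\not\models0=1.$$

*Proof.* Take no name sorts, one base sort $\tau$, one unknown $X:\tau$, and a binary term-former $d$ on $\tau$. Take constants $C,0,1$ of sort $\tau$, with $\operatorname{pmss}(C)=Q$ and $\operatorname{pmss}(0)=\operatorname{pmss}(1)=\varnothing$.

Choose an infinite $D\subseteq N$ such that each $\mathbb A_i^<\setminus D$ is infinite. For example, enumerate each $N\cap\mathbb A_i$ and keep its first, third, fifth, … elements. The axioms are
$$d(X,X)=0,\qquad d\big(C,(a\ \bar a)\cdot C\big)=1\quad(a\in D).$$
To make $Q\cap\operatorname{at}(T)$ exactly $N$, add the trivial axioms $(a\ \bar a)\cdot C=(a\ \bar a)\cdot C$ for $a\in N\setminus D$.

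In a finitely supported model, some $a\in D$ lies outside the support of $C$. So does $\bar a$, which is not in $Q$. Then $(a\ \bar a)\cdot C=C$, and hence $0=d(C,C)=1$.

For a model with $0\ne1$, let $H_\tau$ consist of the sets $\pi(D)$ and two fixed points $0,1$. Interpret tuple sorts by Cartesian products. Put $C^H=D$, and let $d^H(x,y)$ be $0$ if $x=y$ and $1$ otherwise.

Each element is supported by the union $S$ of the sets $\pi(D)$ occurring in it. This union is small because $S\setminus D$ is finite. It is the least small support, because swapping any $a\in S$ with any atom of its sort in $\mathbb A^>\setminus S$ changes the element. So $H$ is an interpretation. It satisfies $T$, since $(a\ \bar a)(D)\ne D$ for $a\in D$. ∎

The step of [G] that fails on this example is Proposition 6.3. It applies Theorem 5.2, a statement about the model $[l]\mathscr H$, to a fixed model $[m]\mathscr H$, while the list $l$ varies with the equation. These models can interpret constants differently.

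**Remark (tuple sorts).** Lemma 3 uses the requirement of [G, Definition 3.10] that tuple sorts, like all other sorts, denote permissive-nominal sets. This requirement rules out elements whose support is all of $\mathbb A^<$. Proposition 7.7 of [G] uses such an element to separate general validity from medium-support validity. Its example is therefore not an interpretation in the sense of that definition, and does not contradict Corollary 2(b).

One could admit that example by allowing elements of compound sorts to have no small support. This would leave the finite-support and medium-support interpretations unchanged, so our proof of Theorem 7.15 would be unaffected. But Theorem 6.8 would then fail even for the single axiom $f(X,Y)=0$, where $X:\nu$, $Y:\tau$ and $\operatorname{pmss}(0)=\varnothing$.

To see this, fix $b\in\mathbb A_\nu^>$. Every finitely supported model of the axiom satisfies $f(b,Y)=0$: take for $X$ an atom $a\in\mathbb A_\nu^<$ outside the support of the value of $Y$, and apply $(a\ b)$.

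On the other hand, let $H_\nu=\mathbb A_\nu$, and let $H_\tau$ consist of the permission sets and two fixed points $0,1$. Put $f(a,y)=1$ if $y$ is a permission set omitting $a$, and $f(a,y)=0$ otherwise. The axiom holds, because the only permission set contained in $\mathbb A^<$ is $\mathbb A^<$ itself. Yet $f(b,\mathbb A^<)=1$. So the requirement on tuple sorts is needed for the equational theorem itself, whatever proof is used.

## 5. Credit for ideas

The transfer problem and its setting are Gabbay's [G]. Reindexing an action along an injection is a familiar device; compare the shift functor of [P2]. Lemma 4 is a Tarski–Vaught argument. It is a semantic counterpart of the correspondence between permission sets and freshness constraints in [DGM]. Proposition 5 exploits the failure of compactness for finite support, which is known from nominal logic [P1, C].

## References

[C] J. Cheney, Completeness and Herbrand theorems for nominal logic, *Journal of Symbolic Logic* 71 (2006).

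[DG] G. Dowek and M. J. Gabbay, Permissive-nominal logic, *ACM Transactions on Computational Logic* 13 (2012). arXiv:2312.16480.

[DGM] G. Dowek, M. J. Gabbay and D. P. Mulligan, Permissive nominal terms and their unification: an infinite, co-infinite approach to nominal techniques, *Logic Journal of the IGPL* 18 (2010).

[G] M. J. Gabbay, Finite and infinite support in nominal algebra and logic: nominal completeness theorems for free, *Journal of Symbolic Logic* 77 (2012). arXiv:1112.0923.

[GM] M. J. Gabbay and A. Mathijssen, Nominal (universal) algebra: equational logic with names and binding, *Journal of Logic and Computation* 19 (2009).

[GP] M. J. Gabbay and A. M. Pitts, A new approach to abstract syntax with variable binding, *Formal Aspects of Computing* 13 (2002).

[P1] A. M. Pitts, Nominal logic, a first order theory of names and binding, *Information and Computation* 186 (2003).

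[P2] A. M. Pitts, Locally nameless sets, *Proceedings of the ACM on Programming Languages* 7, POPL (2023).
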